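\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\allowdisplaybreaks

\title{Rainbow Matchings in Hypergraphs: Four Times the Greedy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hypergraph form of the Ryser--Brualdi--Stein problem, posed by Aharoni, Charbit and Howard. Given $n$ matchings in an $r$-uniform hypergraph, how many disjoint edges can be chosen from distinct matchings, and how large must the matchings be so that all of them can be represented? We answer both questions asymptotically, for large $r$ and for $n$ large in terms of $r$. Below, $o(1)$ tends to zero as $r\to\infty$.
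\begin{itemize}
\item Any $n$ matchings of size $n$ have a rainbow matching of size $(4-o(1))n/r$. The constant $4$ is best possible, even in $r$-partite hypergraphs. The previous bounds were roughly $2n/(r+1)$ from below and $n-o(n)$ from above.
\item The least size of $n$ matchings that guarantees a rainbow matching of size $n$ is $(1/4+o(1))rn$.
\item Both existence results follow from a theorem on independent transversals in graphs of maximum degree $\Delta$ and bounded local degree. If every neighborhood splits into $o(\Delta)$ partial independent transversals of bounded size, then blocks of size slightly above $\Delta/4$ suffice.
\end{itemize}
In particular, a conjecture of Bowtell, Freschi, Kronenberg and Yan fails for all large $r$.
\end{abstract}

\section{Introduction}

Transversals in Latin squares have been studied since Euler. The Ryser--Brualdi--Stein conjecture asserts that every Latin square of order $n$ has $n-1$ cells with distinct rows, columns and symbols. Montgomery \cite{Mon} proved this for large $n$. The cells that carry a given symbol form a matching of $K_{n,n}$, so the conjecture asks for a large \emph{rainbow matching}, a set of disjoint edges taken from distinct matchings.

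Aharoni and Berger proposed that the Latin square is not needed, and that any $n$ matchings of size $n+1$ in a bipartite graph have a rainbow matching of size $n$ (see \cite{AB,ACH}). This holds asymptotically: matchings of size $n+o(n)$ suffice in bipartite graphs \cite{Pok}, and indeed in all graphs \cite{MPS}.

\paragraph{Rainbow Matchings in Hypergraphs.}
Aharoni, Charbit and Howard \cite{ACH} posed the problem for hypergraphs. We use the notation of \cite{BFKY}. Let $g(r,n)$ be the largest size of a rainbow matching that is guaranteed by $n$ matchings of size $n$ in an $r$-partite $r$-uniform hypergraph. Let $h(r,n)$ be the least $s$ for which any $n$ matchings of size $s$ in such a hypergraph have a rainbow matching of size $n$. Define $g'(r,n)$ and $h'(r,n)$ in the same way for arbitrary $r$-uniform hypergraphs. An edge meets at most $r$ edges of a matching, so a greedy choice gives $g'(r,n)\ge n/r$ and $h'(r,n)\le rn$.

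\paragraph{Known Bounds.}
The authors of \cite{ACH} proved $g(3,n)\ge n/2$, and they knew of no example against $g(r,n)\ge n-2^{r-2}$. Aharoni, Berger, Chudnovsky and Zerbib \cite{ABCZ} raised the greedy bound to about $n/(r-\frac12)$. The best bounds so far are due to Bowtell, Freschi, Kronenberg and Yan \cite{BFKY}, and appear in Table~\ref{tab:results}. They leave a gap of a factor of about $r/2$. The same paper conjectures that for every fixed $r$, all four functions equal $n+o(n)$.

\subsection{Our Contributions and Techniques}

We determine all four functions asymptotically for large uniformity, and thereby answer the following question.

\medskip
\emph{By what factor can the greedy bound for rainbow matchings in hypergraphs be improved?}
\medskip

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
& \textbf{Lower bound \cite{BFKY}} & \textbf{Upper bound \cite{BFKY}} & \textbf{This work}\\
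\hline
$g,\ g'$ & $\frac{2n}{r+1}-O_r(1)$ & $n-\frac{1}{12r}n^{1-1/r}$ & $(4+o(1))\,n/r$\\
\hline
$h,\ h'$ & $n+\frac{1}{12r}n^{1-1/r}$ & $\frac{(r+1)n}{2}+O_r(n^{1-1/(2r)})$ & $(\frac14+o(1))\,rn$\\
\hline
\end{tabular}
\caption{Bounds for $n$ large in terms of $r$. In the last column, $o(1)$ refers to $r\to\infty$.}
\label{tab:results}
\end{table}

\begin{maintheorem}[Rainbow matchings]\label{main:rainbow}
For every $\eps\in(0,1)$ there is $r_0$ such that, for every $r\ge r_0$ and every $n\ge n_0(r,\eps)$,
\[
\frac{(4-\eps)n}{r}\le g'(r,n)\le g(r,n)\le\frac{(4+\eps)n}{r}
\qquad\text{and}\qquad
\frac{rn}{4+\eps}\le h(r,n)\le h'(r,n)\le\frac{rn}{4-\eps}.
\]
\end{maintheorem}

\paragraph{Matchings without Large Rainbow Matchings.}
Our construction places a gadget at every node of a sparse bipartite graph. A gadget is a family of partitions of one ground set into $\ell$ parts, such that any two parts from different partitions intersect. A hyperedge consists of a part in each of two adjacent gadgets, so a matching must commit to a single partition at every node.

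This architecture comes from the hardness proofs for set packing of Hazan, Safra and Schwartz \cite{HSS} and of Lee, Svensson and Thiery \cite{LST}. Our counting argument parallels that of Lee and Manurangsi \cite{LM} for claw-free graphs, where the constant $4$ also appears. The gadget of \cite{LST} is an affine plane, and has $\ell$ partitions. To reach the constant $4$ we need $\ell^C$ partitions for a large constant $C$, with parts of size only $(1+o(1))\ell$. We build them by a recursion on linear maps.

\paragraph{Independent Transversals.}
Consider a graph of maximum degree $\Delta$ whose vertices are split into blocks of size $s$. An \emph{independent transversal} is an independent set with one vertex in each block, and a \emph{partial} one has at most one vertex in each block. Haxell \cite{Hax} showed that $s\ge2\Delta$ guarantees an independent transversal. Loh and Sudakov \cite{LS} showed that $s\ge(1+o(1))\Delta$ suffices when each vertex has $o(\Delta)$ neighbors in each block. For rainbow matchings this only recovers the greedy bound. We gain a further factor of four from a condition on the neighborhoods.

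\begin{maintheorem}[Independent transversals]\label{main:IT}
For every $\eps\in(0,1)$ there is $\delta>0$ such that the following holds for every integer $\rho\ge1$ and every $s\ge s_0(\eps,\rho)$. Let the vertices of a graph $G$ be partitioned into $n\le s$ independent blocks of size $s$. Suppose that
\begin{enumerate}
\item[(i)] every vertex has at most $(4-\eps)s$ neighbors;
\item[(ii)] every vertex has at most $\rho$ neighbors in each block;
\item[(iii)] the neighborhood of every vertex can be partitioned into at most $\delta s$ partial independent transversals, each of size at most $\rho$.
\end{enumerate}
Then $G$ has an independent transversal.
\end{maintheorem}

As in the semi-random method \cite{MR}, we keep a probability distribution on each block that is not yet represented. When a vertex is chosen, we delete its neighbors and renormalize. If the distributions minimize a suitable potential, then these two operations cancel to first order, except on edges whose two endpoints are both deleted. To have few such edges, we choose many vertices at once from the neighborhood of a common \emph{center}. The center's neighborhood is then paid for only once. The remaining cost counts triples that consist of a vertex, a neighbor and a non-neighbor. As in Goodman's count \cite{Goo}, it is controlled by $p(1-p)\le1/4$.

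\subsection{Open Problems}
\begin{itemize}
\item Our results concern large $r$, and our $r_0$ is very large. They do not determine the asymptotics of $g(r,n)/n$ for any fixed $r\ge3$. The case $r=3$ is the natural one to consider first.
\item What is the order of the error term in $(4+o(1))n/r$?
\item Some lower bound on $n$ is needed, as the parallel classes of an affine plane give $g(r,r)=1$ for prime $r$. How large must $n$ be for the factor four to appear?
\end{itemize}

\subsection{Other Related Work}
When codegrees are small, matchings of size $n+o(n)$ do suffice for every fixed $r$; see Delcourt and Postle \cite{DP}. Our construction has large codegrees. A different question asks how many matchings of size $t$ force a rainbow matching of size $t$ \cite{AB,GSS,PSZ}. The upper bound on $g(r,n)$ in \cite{BFKY} is derived from a construction for that question by Pohoata, Sauermann and Zakharov \cite{PSZ}.

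Partitions as in our gadget are called \emph{qualitatively independent}. Gargano, K\"orner and Vaccaro \cite{GKV} determined the exponential growth rate of their number when the number of parts is fixed. We obtain them from vectors whose pairwise differences take every value, in the manner of Alon and Alweiss \cite{AA}.

Alon \cite{Alo} showed that graphs with $\chi$-colorable neighborhoods have independent sets that beat the greedy bound by a factor of $\Omega(\log\Delta/\log\chi)$. Condition (iii) allows $\chi$ to be linear in $\Delta$. In this range the issue is the value of the constant.

\section{Model and Preliminaries}

We write $[k]=\{1,\dots,k\}$. A hypergraph is \emph{$r$-uniform} if each edge has $r$ vertices. It is \emph{$r$-partite} if its vertices split into $r$ classes such that each edge has one vertex in each class. A \emph{matching} is a set of pairwise disjoint edges.

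\begin{definition}[Rainbow matching]
Let $M_1,\dots,M_n$ be matchings, not necessarily distinct. A matching $M$ is \emph{rainbow} if there is an injection $\iota:M\to[n]$ with $E\in M_{\iota(E)}$ for all $E\in M$. We call the indices $1,\dots,n$ \emph{colors}.
\end{definition}

In a graph, $N(v)$ is the set of neighbors of $v$, and $N(X)=\bigcup_{v\in X}N(v)$. For vertex weights $x$ we write $x(U)=\sum_{v\in U}x_v$. Besides the prime number theorem, we use two standard tools.

\begin{lemma}[Sunflower lemma \cite{ER}]\label{lem:sunflower}
For all $k$ and $p$ there is $C(k,p)$ such that every list of $C(k,p)$ sets of size at most $k$, with repetitions allowed, has $p$ members whose pairwise intersections are all equal.
\end{lemma}

\begin{lemma}[Local lemma \cite{EL,MR}]\label{lem:LLL}
Consider finitely many events, each of probability at most $1/8$. Suppose that each event is mutually independent of all the other events outside some collection whose probabilities sum to at most $1/4$. Then, with positive probability, none of the events occurs.
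\end{lemma}

\section{\boldmath An Upper Bound of $(4+\eps)n/r$ on Rainbow Matchings}

In this section we prove the following theorem. Section~\ref{sec:gadget} builds the gadget, and Section~\ref{sec:construction} builds the matchings.

\begin{theorem}\label{thm:construction}
For every $\eps>0$, every sufficiently large $r$, and every $n\ge n_0(r,\eps)$, there are $n$ matchings of size $n$ in an $r$-partite $r$-uniform hypergraph whose rainbow matchings all have size at most $(4+\eps)n/r$.
\end{theorem}

\subsection{The Gadget}\label{sec:gadget}

\begin{lemma}\label{lem:maps}
Let $q$ be a prime and let $k\ge1$. There are linear maps $A_1,\dots,A_m:\F_q^{2^{k-1}}\to\F_q^k$, with $m=q^k+O_k(q^{k-1})$, such that for every nonzero $d\in\F_q^{2^{k-1}}$ and every $y\in\F_q^k$, some $j\in[m]$ satisfies $A_jd=y$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, take the $q$ scalar maps. For $k\ge2$, write $d=(d_1,d_2)$ with $d_1,d_2\in\F_q^{2^{k-2}}$. Fix a nonzero vector $(\alpha,\beta)$ on each of the $q+1$ lines through the origin of $\F_q^2$. We take maps of two kinds.
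\begin{itemize}
\item For each $(\alpha,\beta)$ and each map $A$ of the previous level, take
\[
d\mapsto(w,\,t\alpha,\,t\beta),\qquad\text{where }(w,t)=A(\alpha d_2-\beta d_1)\in\F_q^{k-2}\times\F_q .
\]
\item For each $i\in[2^{k-2}]$, $p\in\{1,2\}$, $w'\in\F_q^{k-2}$ and $t'\in\F_q$, take
\[
d\mapsto(d_{p,i}\,w',\ t'd_{1,i},\ t'd_{2,i}).
\]
\end{itemize}
The number of maps satisfies $m_k=(q+1)m_{k-1}+(2q)^{k-1}$, so $m_k=q^k+O_k(q^{k-1})$.

Fix $d\ne0$, and write the target as $y=(w,t\alpha,t\beta)$ with $(\alpha,\beta)$ one of the fixed vectors. If $\alpha d_2-\beta d_1\neq0$, then by induction a map of the first kind sends $d$ to $y$. Otherwise $d=(\alpha\xi,\beta\xi)$ for some $\xi\ne0$. Choose $i$ with $\xi_i\ne0$, and then $p$ with $d_{p,i}\ne0$. The map of the second kind with $w'=w/d_{p,i}$ and $t'=t/\xi_i$ sends $d$ to $y$.
\end{proof}

The gadget has ground set $[m]\times\F_q^k$. For a \emph{label} $a\in\F_q^{2^{k-1}}$ and for $c\in\F_q^k$, let
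\[
L(a,c)=\{(j,\,A_ja+c)\ :\ j\in[m]\}.
\]
The sets $L(a,c)$ and $L(a',c')$ meet exactly when $A_j(a-a')=c'-c$ for some $j$. This gives the following.

\begin{observation}\label{obs:gadget}
If $c\ne c'$, then $L(a,c)$ and $L(a,c')$ are disjoint. If $a\ne a'$, then $L(a,c)$ and $L(a',c')$ intersect for all $c$ and $c'$.
\end{observation}

\subsection{The Construction}\label{sec:construction}

We need a graph whose small subgraphs have few more edges than nodes. The proof of the next lemma is a standard first-moment calculation, and is given in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Let $\kappa\ge1$ and $\ell\ge45$ be integers, let $T=\ell^{2\kappa+3}$, and let $n\ge T$. There is a bipartite multigraph with $n$ edges, $b=\lceil n/\ell\rceil$ nodes on each side, and maximum degree at most $\ell$, in which every set of $j\le\lceil n/T\rceil$ edges covers at least $(1-1/\kappa)j$ nodes.
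\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Fix an integer $\kappa\ge5$ such that $\eta=1/\kappa$ satisfies $4(1+2\eta)(1+4\eta)<4+\eps$. Fix $k$ with $2^{k-1}\ge k\kappa(2\kappa+5)$. For large $r$, the prime number theorem gives a prime $q$ such that $\ell=q^k$ satisfies
\[
\frac{r}{2(1+2\eta)}\le\ell\le\frac{r}{2(1+\eta)}.
\]
For large $r$ we also have $\ell\ge45$, and Lemma~\ref{lem:maps} gives $m\le(1+\eta)\ell\le r/2$. The number of labels is $R=q^{2^{k-1}}\ge\ell^{\kappa(2\kappa+5)}$.

\paragraph{The matchings.}
Take $T$, $b$ and the multigraph from Lemma~\ref{lem:sparse}. Give each node $v$ its own copy of the gadget, with sets $L_v(a,c)$. Assign distinct values $c(v,e)\in\F_q^k$ to the edges $e$ at $v$. Give each edge $e$ its own set $P_e$ of $r-2m$ further vertices.

For each \emph{type} $t\in[T]$ and each node $v$, choose a label $a_t(v)$ uniformly and independently at random. For an edge $e=uv$, let
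\[
E(e,t)=L_u\big(a_t(u),c(u,e)\big)\ \cup\ L_v\big(a_t(v),c(v,e)\big)\ \cup\ P_e .
\]
These sets form an $r$-partite $r$-uniform hypergraph. There is one vertex class for each side of the multigraph and each $j\in[m]$, and there are $r-2m$ classes for the sets $P_e$. By Observation~\ref{obs:gadget}, the $n$ sets $E(e,t)$ of a fixed type $t$ form a matching. We list $n$ matchings by repeating each type at most $\lceil n/T\rceil$ times.

\paragraph{No large rainbow matching.}
Let $z=\lceil2b(1+4\eta)\rceil$. A rainbow matching of size $z$ gives a set $Z$ of $z$ pairs $(e,t)$, in which each type occurs at most $\lceil n/T\rceil$ times. Say that type $t$ \emph{visits} $v$ if $(e,t)\in Z$ for some edge $e$ at $v$. By Observation~\ref{obs:gadget}, all types that visit a node must give it the same label.

Fix a set $Z$ that obeys the bound on the types, and let $\tau_v$ be the number of types that visit $v$. Applying Lemma~\ref{lem:sparse} to each type gives $\sum_v\tau_v\ge(1-\eta)z$. Hence the labels agree at every node with probability
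\[
\prod_{v:\,\tau_v\ge1}R^{1-\tau_v}\le R^{2b-(1-\eta)z}.
\]
Since $z\ge2n/\ell$, the number of choices for $Z$ is at most
\[
\binom{nT}{z}\le\Big(\frac{\ee nT}{z}\Big)^z\le(\ell^2T)^z=\ell^{(2\kappa+5)z}\le R^{\eta z}.
\]
So a rainbow matching of size $z$ exists with probability at most $R^{2b-(1-2\eta)z}$. This is less than $1$, because $(1-2\eta)(1+4\eta)>1$. For some choice of the labels, every rainbow matching therefore has size at most
\[
z-1\le2(1+4\eta)\Big(\frac n\ell+1\Big)\le4(1+2\eta)(1+4\eta)\frac nr+4 .
\]
For large $n$ this is at most $(4+\eps)n/r$.
\end{proof}

\section{\boldmath Matchings of Size $rn/(4-\eps)$ Suffice}

In this section we prove the matching existence result.

\begin{theorem}\label{thm:existence}
For every $\eps\in(0,1)$, every sufficiently large $r$, and every $n\ge n_0(r,\eps)$, any $n$ matchings of size $s\ge rn/(4-\eps)$ in an $r$-uniform hypergraph have a rainbow matching of size $n$.
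\end{theorem}

Section~\ref{sec:reduction} derives this theorem from Main Theorem~\ref{main:IT}, and completes the proof of Main Theorem~\ref{main:rainbow}. Sections~\ref{sec:potential}--\ref{sec:step} prove Main Theorem~\ref{main:IT}.

\subsection{Reduction to Independent Transversals}\label{sec:reduction}

The \emph{conflict graph} of $M_1,\dots,M_n$ has blocks $V_i=\{(E,i):E\in M_i\}$. Vertices $(E,i)$ and $(E',i')$ are adjacent if $i\ne i'$ and $E\cap E'\ne\emptyset$. Its partial independent transversals correspond to rainbow matchings.

\begin{lemma}\label{lem:local}
If $n$ is large in terms of $r$, then every neighborhood in the conflict graph can be partitioned into at most $2n$ partial independent transversals, each of size at most $r$.
\end{lemma}

\begin{proof}
Fix a vertex. Each color contributes at most $r$ hyperedges to its neighborhood. Fix $m\in[r]$, and consider the colors $i$ that contribute exactly $m$ hyperedges. Denote these by $E_{i,j}$ for $j\in\mathbb Z_m$, and let $U_i$ be their union, so that $|U_i|\le r^2$.

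Let $C=C(r^2,r^{r^2+1})$. By Lemma~\ref{lem:sunflower}, among any $C$ of these colors there are $r^{r^2+1}$ whose sets $U_i$ have the same pairwise intersection $Z$. Each of them defines a map $Z\to\mathbb Z_m$, which sends a point to the index $j$ of the hyperedge $E_{i,j}$ containing it. There are at most $r^{r^2}$ such maps, so some $m$ colors $i_1,\dots,i_m$ define the same map.

For two distinct colors $i,i'$ among these, and for $j\ne j'$, the hyperedges $E_{i,j}$ and $E_{i',j'}$ are disjoint. Indeed, a common point would lie in $Z$ and be sent to both $j$ and $j'$. So the $m^2$ neighbors with these colors split into the $m$ partial independent transversals
\[
\{(E_{i_k,\,k+a},\,i_k):k\in[m]\},\qquad a\in\mathbb Z_m .
\]
Remove these colors and repeat, for every $m$, as long as possible. This creates one class per removed color, so at most $n$ classes. Fewer than $rC$ contributing colors remain. We place their at most $r^2C\le n$ vertices in singleton classes.
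\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $\delta$ from Main Theorem~\ref{main:IT}, and let $r\ge\max\{4,8/\delta\}$ and $\rho=r$. Then $n\le s$. In the conflict graph, a vertex has at most $r$ neighbors in each block, and so at most $rn\le(4-\eps)s$ in total. Lemma~\ref{lem:local} gives (iii), since $2n\le8s/r\le\delta s$. Thus Main Theorem~\ref{main:IT} applies for large $n$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:rainbow}]
Apply Theorems~\ref{thm:construction} and~\ref{thm:existence} with $\eps/2$. They give the upper bounds on $g$ and $h'$ directly. For the lower bound on $g'$, apply Theorem~\ref{thm:existence} to $\lfloor(4-\eps/2)n/r\rfloor$ of the given matchings.

For the lower bound on $h$, let $s=\lfloor rn/(4+\eps)\rfloor\ge n$. Theorem~\ref{thm:construction} gives $s$ matchings of size $s$ whose rainbow matchings have size at most $(4+\eps/2)s/r<n$. Any $n$ of them show that $h(r,n)>s$.
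\end{proof}

The same reduction shows that the constant $4$ in Main Theorem~\ref{main:IT} cannot be increased.

\subsection{The Potential}\label{sec:potential}

Let $G$, with blocks $V_1,\dots,V_n$, be as in Main Theorem~\ref{main:IT}. We use the constants
\[
\eta=\frac{\eps}{3000},\qquad \sigma=32^{-10/\eps},\qquad K=(\eta^2\sigma)^{-1/\eta},\qquad J=\lceil1/\eta\rceil,\qquad \delta=\frac{\eta^2}{2^JK},\qquad \gamma=\frac{\eta}{1+\eta},
\]
and we put $\lambda=(\ln s)^2$. For the rest of this section, asymptotic notation refers to $s\to\infty$ with $\eps$ and $\rho$ fixed, and is uniform in everything else. If $n\le s/\rho$, then a greedy choice succeeds by (ii). So we assume that $s/\rho<n\le s$.

\begin{definition}[State]
Let $S$ be a partial independent transversal, and call a block \emph{open} if $S$ misses it. A \emph{state} is a pair $(S,x)$, where $x$ assigns nonnegative weights to the vertices, $x(V_i)=1$ for each open block $V_i$, and $x$ vanishes on $N(S)$ and on the blocks that are not open.
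\end{definition}

Let $t$ be the number of open blocks. Sums over $i$ range over the open blocks. For a function $f$ on the vertices, write $\avg{f}_i=\sum_{v\in V_i}x_vf(v)$. Define
\[
D(v)=x(N(v)),\qquad \varphi(v)=\frac{\eta t}{n}\,(sx_v)^\eta,\qquad F_i=\avg{D+\varphi}_i,\qquad \Phi=\sum_iF_i^\lambda .
\]
Thus $\avg D_i$ is the expected number of conflicts of block $i$ when every open block draws a vertex according to $x$. The term $\varphi$ penalizes concentrated weights. We call a state \emph{safe} if
\[
\Phi\le n\,(4-\eps+\eta)^\lambda\,(t/n)^{\lambda\eps/10}.
\]
By (i), the state with $S=\emptyset$ and uniform weights is safe. Since $n^{1/\lambda}=1+o(1)$, every safe state satisfies
\begin{equation}\label{eq:safe}
F_i\le(4-3\eps/4)\,(t/n)^{\eps/10}\qquad\text{for every open block } i.
\end{equation}
The main work is in the following lemma.

\begin{lemma}\label{lem:step}
If there is a safe state with $t\ge\sigma n$ open blocks, then there is a safe state with fewer open blocks.
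\end{lemma}

\begin{proof}[Proof of Main Theorem~\ref{main:IT}]
By Lemma~\ref{lem:step}, there is a safe state with $t<\sigma n$. By \eqref{eq:safe}, it has $\avg D_i\le1/8$ for every open block. Draw one vertex from each open block, independently and according to $x$. For each edge $uv$ between open blocks, consider the event that both $u$ and $v$ are drawn. The probabilities of the events that involve block $i$ sum to $\avg D_i\le1/8$, and each event involves two blocks. By Lemma~\ref{lem:LLL}, some outcome avoids all these events. Together with $S$, it is an independent transversal.
\end{proof}

\subsection{Optimal Weights}

We now fix a safe state with $t\ge\sigma n$. By compactness, we may assume that $x$ minimizes $\Phi$ for the given $S$. From here on, all vertices that we consider lie in the support of $x$.

By convexity, $\sum_{v\in V_i}x_v(sx_v)^\eta\ge1$. Also $x_v\varphi(v)\le F_i\le4$ for $v\in V_i$. Therefore
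\begin{equation}\label{eq:basic}
\eta\sigma\le\avg\varphi_i\le F_i\le4
\qquad\text{and}\qquad
x_{\max}:=\max_vx_v=O(s^{-\gamma}).
\end{equation}
Let $w_i=F_i^{\lambda-1}$. We write $w(v)=w_i$ for $v\in V_i$, and do the same for other quantities attached to blocks. Define
\[
H(v)=D(v)+(1+\eta)\varphi(v),\qquad W(v)=\sum_{u\in N(v)}w(u)x_u .
\]
By \eqref{eq:safe}, $\avg H_i\le(1+\eta)F_i\le4-\eps/2$. We split $\Phi=\sum_iw_iF_i=\Phi_1+\Phi_2$, where
\[
\Phi_1=\sum_iw_i\avg D_i=\sum_i\avg W_i,\qquad \Phi_2=\sum_iw_i\avg\varphi_i .
\]

\begin{lemma}\label{lem:optimal}
There are numbers $\theta_i$ such that every $v$ in the support satisfies
\begin{equation}\label{eq:kkt}
w(v)H(v)+W(v)=\theta(v).
\end{equation}
Moreover,
\[
\text{(a)}\ \ \sum_i\theta_i\le3\Phi,\qquad
\text{(b)}\ \ \sum_vx_v\theta(v)D(v)\le12\Phi,\qquad
\text{(c)}\ \ \sum_vx_vW(v)D(v)\le(4-\eps/2)\Phi .
\]
\end{lemma}

\begin{proof}
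Blocks are independent sets, so $\partial\Phi/\partial x_v=\lambda\,(w(v)H(v)+W(v))$. At a minimum, this derivative is constant on the support within each block, which is \eqref{eq:kkt}. Averaging gives $\theta_i=w_i\avg H_i+\avg W_i$. Hence $\sum_i\theta_i\le(1+\eta)\Phi+\Phi_1\le3\Phi$. Part (b) follows, since $\avg D_i\le4$. For (c), we use $D\le H$ and \eqref{eq:kkt} to get
\[
\avg{WD}_i\le\avg{WH}_i=\theta_i\avg H_i-w_i\avg{H^2}_i\le\theta_i\avg H_i-w_i\avg H_i^2=\avg W_i\avg H_i\le(4-\eps/2)\avg W_i ,
\]
and then sum over $i$.
\end{proof}

\subsection{Clusters}

Call a vertex $o$ of the support \emph{good} if $H(o)\le1/\eta$. By Markov's inequality, the good vertices carry weight at least $1-4\eta$ in every open block. A good vertex has $\varphi(o)\le1/\eta$, and so $x_o\le K/s$. For a good vertex with $D(o)\ge\eta$, put
\[
q_o=\frac{\eta s\,x_o}{K\,D(o)}\le1 .
\]
For each vertex $a$, fix a partition of $N(a)$ as in (iii). Let $\mathcal I(a)$ be the list of its classes, each restricted to the good vertices $o$ with $D(o)\ge\eta$.

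A \emph{cluster} is a partial independent transversal $X$ of at most $\rho$ good vertices, possibly marked with a vertex called its \emph{center}. We define a finite measure $\nu$ on clusters as the sum of the following parts.
\begin{itemize}
\item For each good $o$ with $D(o)<\eta$, the cluster $\{o\}$, with no center, has mass $x_o$.
\item For each $a$, each $I\in\mathcal I(a)$ and each $j\in\{0,\dots,J-1\}$, form a random cluster with center $a$ by including each $o\in I$ independently with probability $2^{-j}q_o$. We take its distribution, multiplied by $x_a2^jK/(\eta sJ)$.
\end{itemize}
If $o$ is good, $D(o)\ge\eta$ and $a\in N(o)$, then
\begin{equation}\label{eq:center}
\nu(o\in X\text{ and the center is }a)=\frac{x_ox_a}{D(o)} .
\end{equation}
Hence $\nu(o\in X)=x_o$ for every good $o$. A vertex has at most $4s$ neighbors, and a cluster meets each block at most once. So every vertex $v$ and every open block $V_i$ satisfy
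\begin{equation}\label{eq:rates}
\nu(v\in N(X))\le\min\{D(v),\,4K\},\qquad 1-4\eta\le\nu(X\text{ meets }V_i)\le1 .
\end{equation}

The next lemma bounds the weight of the edges whose two endpoints are both deleted by a cluster. It is the source of the constant $4$.

\begin{lemma}\label{lem:pairs}
Let $\Lambda(X)=\sum w(v)x_vx_u$, where the sum is over ordered pairs $(v,u)$ of adjacent vertices in $N(X)$. Then
\[
\int\Lambda\,d\nu\le(1-\eps/8+37\eta)\,\Phi .
\]
\end{lemma}

\begin{proof}
We divide the pairs into three cases. Note that $w(f)D(f)+W(f)\le\theta(f)$ for every vertex $f$, by \eqref{eq:kkt}.

\paragraph{Case 1: $X$ has a center $a$, and $v$ or $u$ lies in $N(a)$.}
The clusters with center $a$ have total mass at most $\delta s\cdot x_a2^JK/(\eta s)=\eta x_a$. For each of them, these pairs contribute at most $\sum_{f\in N(a)}x_f\,(w(f)D(f)+W(f))$. By Lemma~\ref{lem:optimal}(b), the total is at most
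\[
\eta\sum_fx_f\theta(f)D(f)\le12\eta\Phi .
\]

\paragraph{Case 2: Case 1 does not apply, and some $o\in X$ is adjacent to both $v$ and $u$.}
The clusters with no center contribute at most $\sum_{o:\,D(o)<\eta}x_oW(o)D(o)\le\eta\Phi$. For a cluster with center $a$, we have $u\in N(o)\cap N(v)$ and $a\in N(o)\setminus N(v)$. These two sets have total weight $D(o)$. By \eqref{eq:center} and Lemma~\ref{lem:optimal}(c), such clusters contribute at most
\[
\sum_{o:\,D(o)\ge\eta}\frac{x_o}{D(o)}\sum_{v\in N(o)}w(v)x_v\cdot x\big(N(o)\cap N(v)\big)\cdot x\big(N(o)\setminus N(v)\big)
\le\frac14\sum_ox_oW(o)D(o)\le\Big(1-\frac\eps8\Big)\Phi .
\]

\paragraph{Case 3: neither of the previous cases applies.}
Here $|X|\ge2$, so $X$ has a center. Fix $a$, $I$ and $j$, and put
\[
m_{a,I}(f)=\sum_{o\in I\cap N(f)}q_o,\qquad \pi_j(f)=\min\{1,\,2^{-j}m_{a,I}(f)\}.
\]
The cluster must meet both $N(v)\setminus N(u)$ and $N(u)\setminus N(v)$. These two events are independent, so this happens with probability at most $\pi_j(v)\pi_j(u)\le\frac12(\pi_j(v)^2+\pi_j(u)^2)$. The expected contribution is therefore at most $\frac12\sum_fx_f\theta(f)\pi_j(f)^2$. Summing two geometric series gives
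\[
\sum_j2^j\pi_j(f)^2=\sum_j\min\{2^j,\ 2^{-j}m_{a,I}(f)^2\}\le4\,m_{a,I}(f).
\]
By the definition of $q_o$,
\[
\frac{K}{\eta s}\sum_ax_a\sum_{I\in\mathcal I(a)}m_{a,I}(f)\le\sum_{o\in N(f)}x_o=D(f).
\]
So the total in this case is at most $\frac2J\sum_fx_f\theta(f)D(f)\le24\eta\Phi$. Adding the three cases proves the lemma.
\end{proof}

\subsection{Adding a Cluster}\label{sec:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For a cluster $X$, let $V_X$ be the union of the blocks that it meets, and put
\[
\tau=\frac{|X|}{t}=O(1/s),\qquad k_i=x(N(X)\cap V_i)\le\rho^2x_{\max}=O(s^{-\gamma}).
\]
Add $X$ to $S$, set the weights on $N(X)\cup V_X$ to zero, and divide the remaining weights of each block $V_i$ by $1-k_i$. This gives a state with $(1-\tau)t$ open blocks. We denote its quantities by $F_i'$ and $\Phi'$.

\paragraph{The change in one block.}
Let $Y=\{v\in N(X):H(v)\le s^{\gamma/2}\}$. For each block $i$ that is open in the original state, define
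\begin{align*}
U_i&=k_i\avg H_i+\sum_{v\in V_i}\sum_{u\in N(v)}x_vx_u\,k(u),\\
R_i&=\sum_{v\in V_i\cap Y}x_v\varphi(v)+\tau\sum_{v\in V_i\setminus Y}x_v\varphi(v)+\sum_{v\in V_i}\sum_{u\in N(v)}x_vx_u\,\one[v\in Y\text{ or }u\in Y\cup V_X].
\end{align*}
Renormalization multiplies a term $x_vx_u$ of $F_i$ by $(1-k_i)^{-1}(1-k(u))^{-1}$, and a term $x_v\varphi(v)$ by $(1-k_i)^{-1-\eta}$. The total increase is at most $(1+o(1))U_i$. The quantity $R_i$ counts some of the terms that vanish, together with the decrease caused by the factor $t$ in $\varphi$. So every block that stays open satisfies
\[
F_i'\le F_i+(1+o(1))U_i-R_i .
\]
For the blocks that meet $X$ the right-hand side is nonnegative, because $R_i\le F_i$.

Both changes are small. Clearly $U_i=O(s^{-\gamma})$. The terms of $R_i$ with $v\in Y$ sum to at most $k_is^{\gamma/2}$. The terms with $u\in Y\cup V_X$ sum to at most $\rho x_{\max}\cdot x(Y\cup V_X)$ by (ii), and $x(Y\cup V_X)\le\rho/\eta+\rho$ since the vertices of $X$ are good. Hence $R_i=O(s^{-\gamma/2})$. As $F_i\ge\eta\sigma$ and $\lambda s^{-\gamma/2}=o(1)$, Taylor's theorem gives
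\begin{equation}\label{eq:taylor}
\frac{\Phi'-\Phi}{\lambda}\le\sum_iw_i(U_i-R_i)+o(1)\sum_iw_i(U_i+R_i).
\end{equation}

\paragraph{Summing over the blocks.}
For a vertex set $Z$, write $\Theta(Z)=\sum_{f\in Z}x_f\theta(f)$. Then
\[
\sum_iw_iU_i=\sum_ik_i\big(w_i\avg H_i+\avg W_i\big)=\sum_ik_i\theta_i=\Theta(N(X)).
\]
To bound $R_i$ from below, we use that its indicator is at least
\[
\one[v\in Y]+\one[u\in Y]+\one[u\in V_X]-\one[u,v\in N(X)]-\one[v\in N(X),\,u\in V_X]-\one[u\in N(X)\cap V_X].
\]
By \eqref{eq:kkt} we have $w(f)(D(f)+\varphi(f))+W(f)\ge(1-\eta)\theta(f)$. By \eqref{eq:basic} we have $\sum_{v\in V_i\setminus Y}x_v\varphi(v)=(1-o(1))\avg\varphi_i$. Therefore
\begin{equation}\label{eq:decrease}
\sum_iw_iR_i\ge(1-\eta)\Theta(Y)+\sum_{i:\,V_i\subseteq V_X}\avg W_i+(1-o(1))\tau\Phi_2-\Lambda(X)-\mathrm{Err}(X).
\end{equation}
Here $\mathrm{Err}(X)$ comes from the last two indicators. By (ii) and the bound $W\le\theta$,
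\[
\mathrm{Err}(X)\le\rho^2x_{\max}\Big(\sum_{v\in N(X)}w(v)x_v+\sum_{i:\,V_i\subseteq V_X}\theta_i\Big).
\]
In the other direction, $\sum_iw_iR_i\le\Theta(Y)+\sum_{i:\,V_i\subseteq V_X}\avg W_i+\tau\Phi_2$.

\paragraph{Integrating over the clusters.}
By Markov's inequality, the vertices with $H(v)>s^{\gamma/2}$ carry weight at most $4s^{-\gamma/2}$ in each block. So \eqref{eq:rates} and Lemma~\ref{lem:optimal} give
\begin{gather*}
\int\Theta(N(X))\,d\nu\le12\Phi,\qquad
\int\Theta(N(X)\setminus Y)\,d\nu\le4K\cdot4s^{-\gamma/2}\cdot3\Phi=o(\Phi),\\
\int\sum_{i:\,V_i\subseteq V_X}\avg W_i\,d\nu\in[(1-4\eta)\Phi_1,\ \Phi_1],\qquad
\int\tau\,d\nu\in[1-4\eta,\ 1],\qquad
\int\mathrm{Err}\,d\nu\le4\rho^2x_{\max}\Phi=o(\Phi).
\end{gather*}
In particular, $\int\sum_iw_i(U_i+R_i)\,d\nu=O(\Phi)$. Combining these estimates with \eqref{eq:taylor}, \eqref{eq:decrease} and Lemma~\ref{lem:pairs}, we obtain
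\begin{align*}
\int\frac{\Phi'-\Phi}{\lambda}\,d\nu
&\le12\eta\Phi+\Big(1-\frac\eps8+37\eta\Big)\Phi-(1-4\eta)(\Phi_1+\Phi_2)+o(\Phi)\\
&=\Big(-\frac\eps8+53\eta+o(1)\Big)\Phi\ \le\ -\frac{\eps}{10}\,\Phi\int\tau\,d\nu .
\end{align*}
Empty clusters contribute zero to both sides, and nonempty clusters have positive mass. So some nonempty cluster satisfies
\[
\Phi'\le\Big(1-\frac{\lambda\eps\tau}{10}\Big)\Phi\le(1-\tau)^{\lambda\eps/10}\,\Phi ,
\]
where the last step is Bernoulli's inequality. The new state is therefore safe, and it has fewer open blocks.
\end{proof}

\section{Discussion}

For hypergraphs of large uniformity, the greedy bound for rainbow matchings can be improved by a factor of four and by no more. The two proofs point to the same extremal structure. In the construction, the neighborhood of a hyperedge is close to a union of two cliques of equal size, one for each of its gadgets. This is the equality case of the estimate in Case~2 of Lemma~\ref{lem:pairs}. It would be interesting to know whether every nearly extremal family has this form.

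\appendix
\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

Let $\eta=1/\kappa$ and $y_0=b/(\ee\,\ell^{2\kappa+1})$. Give each of the $2b$ nodes $\ell$ ports, and join the left ports to the right ports by a uniformly random bijection.

Fix an integer $y$ with $1\le y\le y_0$, and let $z=\lceil(1+\eta)y\rceil$. If a set of $y$ nodes spans at least $z$ edges, then $z$ of its left ports are joined to its right ports. It has at most $y\ell$ ports on each side. Since $\ee\ell y/b\le\ell^{-2\kappa}$, the probability that such a set exists is at most
\[
\binom{2b}{y}\binom{y\ell}{z}\Big(\frac yb\Big)^z
\le\Big(\frac{2\ee b}{y}\Big)^y\Big(\frac{\ee\ell y}{b}\Big)^{(1+\eta)y}
=\Big(2\ee^2\ell\Big(\frac{\ee\ell y}{b}\Big)^{\eta}\Big)^y
\le\Big(\frac{2\ee^2}{\ell}\Big)^y\le3^{-y}.
\]
These probabilities sum to at most $1/2$. So for some bijection, every nonempty set of $y\le y_0$ nodes spans fewer than $(1+\eta)y$ edges. Keep any $n$ of its $b\ell$ edges.

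A set of $j\le\lceil n/T\rceil$ edges covers $y\le2j\le4n/T\le4b/\ell^{2\kappa+2}\le y_0$ nodes. Hence $j\le(1+\eta)y$, and so $y\ge(1-\eta)j$. \qed

\end{document}
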